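\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\esssup}{\mathrm{ess\,sup}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Sub-Poissonian Evolution of Particle Systems with Dispersion
and Competition: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an infinite population in $\R^d$ whose dispersal kernel is
bounded by a multiple of its competition kernel. Finkelshtein,
Kondratiev, Kozitsky and Kutoviy showed that its correlation functions
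stay sub-Poissonian and determine an evolution of states. We give a
short self-contained proof, on the same time interval and for every
mortality rate. One pointwise inequality yields existence, uniqueness
and the infinite-volume limit. Positivity follows by differentiating
the mass of the negative part of a local density.
\end{abstract}

{\bf Keywords}: spatial logistic model, correlation function,
sub-Poissonian state, local density, supersolution.

{\bf MSC (2020)}: 92D25, 60J80, 82C22

\section{Introduction and Overview}

\subsection{Introduction}

In the spatial logistic model, which goes back to Bolker and Pacala
\cite{BP}, a population is a locally finite set $\gamma\subset\R^d$. A
particle at $x$ places offspring near $y$ at rate $a^+(x-y)\,dy$. It
dies at a constant rate $m\ge0$, increased by $a^-(x-z)$ for every other
particle $z$. When $\gamma$ is infinite, so in general is the total rate
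of these events. One therefore follows the correlation functions
$k_t=(k_t^{(n)})_{n\ge0}$ of the law of $\gamma$, which obey a linear
hierarchy
\begin{equation}\label{CP}
\frac{d}{dt}k_t=L^\Delta k_t,\qquad k_t|_{t=0}=k_0 .
\end{equation}
Two questions arise. Does \eqref{CP} have a unique solution that is
\emph{sub-Poissonian}, that is, of at most exponential growth in $n$?
And is this solution the correlation function of a probability measure?
Without competition, $k_t^{(n)}$ grows like $n!$, see \cite{FKK}.

Finkelshtein, Kondratiev, Kozitsky and Kutoviy \cite{FKKK} answered both
questions on an explicit time interval, assuming $a^+\le\theta a^-$ for
some $\theta>0$. Their Theorem~4.2 solves \eqref{CP}. Its proof builds a
substochastic semigroup on a predual space, passes to the sun-dual
semigroup, and perturbs the latter by Ovsyannikov's method. This scheme
is developed further in \cite{FKKK2,Fin,Fr}. Their Theorem~5.4 produces
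the measures when $m>\int a^+$. It needs a second semigroup, two
truncations, dual evolutions, and the solution of the moment problem for
point processes. Kondratiev and Kozitsky \cite{KK}, also working with
semigroups in a scale of spaces, removed the restriction on $m$,
weakened the condition on the kernels, and reached all $t\ge0$; see also
\cite{KK2}.

\subsection{The overview}

We prove both theorems of \cite{FKKK}, as Theorems~\ref{thm1}
and~\ref{thm2} below. The second is proved for all $m\ge0$. What is new
is the proof, which has two steps.

First, we integrate only the diagonal part of $L^\Delta$. This is a
multiplication operator, so no generation theorem is needed. All the
remaining terms, including the one of quadratic growth in $n$, then form
a strict contraction for the weight $e^{-(\alpha^*-vt)n}$
(Lemma~\ref{key}). The same inequality gives uniqueness, and shows that
the solutions in bounded regions converge to the solution in $\R^d$.

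Second, in a bounded region we turn the solution into a signed density
by inclusion--exclusion. The mass of its negative part cannot increase,
because the jump rates are nonnegative (Lemma~\ref{pos}). No evolution
of finite systems has to be constructed and then identified with the
solution of the hierarchy. Beyond basic measure theory, the proof uses
only the Neumann series and Kolmogorov's extension theorem.

Several ingredients are borrowed. That the death term controls the
quadratic birth term when $\theta e^{\alpha^*}<1$ is the central
observation of \cite{FKKK}. Weights that move linearly in time are
familiar from Cauchy--Kovalevskaya arguments for the BBGKY hierarchy,
see Ukai \cite{Ukai} and \cite[Chapter~5]{GST}. Friesen and Kutoviy
\cite{FK} prove positivity for birth-and-death hierarchies by localizing
and passing to densities, which they then treat by semigroup theory. We
follow that route, but replace its last stage by the usual Kato-type
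$L^1$ inequality for jump generators. The two lemmas of
Section~\ref{S2} are standard \cite{Len,KKu,FKK}, and we include their
proofs.

Section~\ref{S3} solves the hierarchy and Section~\ref{S4} constructs
the states. In Section~\ref{S5}, one more use of Lemma~\ref{key}
recovers the global existence theorem of \cite{KK}.

\section{The Basic Notions and the Model}\label{S2}

\subsection{The notions}

Let $\Gamma$ be the space of locally finite subsets of $\R^d$, with the
$\sigma$-algebra generated by the counting maps. Let $\Gamma_0$,
$\Gamma^{(n)}$ and $\Gamma_\Lambda$ consist, respectively, of the finite
sets, the $n$-point sets, and the finite subsets of a Borel set
$\Lambda$. We write $x$ for $\{x\}$. The Lebesgue--Poisson measure
$\lambda$ on $\Gamma_0$ is given by
\[
\int G\,d\lambda=G(\emptyset)+\sum_{n\ge1}\frac1{n!}
\int_{(\R^d)^n}G(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n .
\]
Counting subsets shows that, for absolutely convergent integrals,
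\begin{align}
\int\sum_{\xi\subset\eta}H(\xi,\eta\setminus\xi)\,\lambda(d\eta)
&=\iint H(\xi,\eta)\,\lambda(d\xi)\lambda(d\eta),\label{M1}\\
\int\sum_{x\in\eta}H(x,\eta\setminus x)\,\lambda(d\eta)
&=\iint H(x,\eta)\,dx\,\lambda(d\eta).\label{M2}
\end{align}
Relations between functions on $\Gamma_0$ are understood $\lambda$-almost
everywhere. For $\alpha\in\R$, put $e_\alpha(\eta)=e^{-\alpha|\eta|}$,
and let $\K_\alpha$ be the Banach space with norm
\[
\|k\|_\alpha=\esssup_{\eta\in\Gamma_0}|k(\eta)|\,e^{\alpha|\eta|}.
\]
These spaces grow as $\alpha$ decreases. Set
$(KG)(\gamma)=\sum_\eta G(\eta)$, where $\eta$ runs over the finite
subsets of $\gamma$. A probability measure $\mu$ on $\Gamma$ has
\emph{correlation function} $k$ if $\int KG\,d\mu=\int Gk\,d\lambda$ for
all Borel $G\ge0$.

Now let $\Lambda$ be bounded, with volume $\ell(\Lambda)$, and write
$\pair{G}{k}_\Lambda=\int_{\Gamma_\Lambda}Gk\,d\lambda$. Let
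$\mathcal E_\Lambda$ be the class of Borel functions on $\Gamma_\Lambda$
bounded by $C^{1+|\eta|}$ for some $C$. Since
$\int_{\Gamma_\Lambda}C^{|\eta|}\lambda(d\eta)=e^{C\ell(\Lambda)}$, all
integrals of such functions below converge absolutely. By
inclusion--exclusion, $K$ is a bijection of $\mathcal E_\Lambda$, with
$(K^{-1}F)(\eta)=\sum_{\xi\subset\eta}(-1)^{|\eta\setminus\xi|}F(\xi)$.
The \emph{local density} of $k\in\K_\alpha$ is
\[
(R^\Lambda k)(\eta)=\int_{\Gamma_\Lambda}(-1)^{|\xi|}
k(\eta\cup\xi)\,\lambda(d\xi),\qquad\eta\in\Gamma_\Lambda .
\]
We have $|R^\Lambda k|\le\exp(e^{-\alpha}\ell(\Lambda))\|k\|_\alpha
e_\alpha$, so $R^\Lambda:\K_\alpha\to L^1(\Gamma_\Lambda,\lambda)$ is
bounded. By \eqref{M1},
$\pair{F}{R^\Lambda k}_\Lambda=\pair{K^{-1}F}{k}_\Lambda$, that is,
\begin{equation}\label{KR}
\pair{KG}{R^\Lambda k}_\Lambda=\pair{G}{k}_\Lambda,
\qquad G\in\mathcal E_\Lambda .
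\end{equation}

\begin{lemma}\label{dens}
Let $k\in\K_\alpha$.
\begin{itemize}
\item[(a)] If $\Lambda'\subset\Lambda$ are bounded and $R^\Lambda k\ge0$,
then $R^{\Lambda'}k\ge0$.
\item[(b)] The function $k$ is the correlation function of a probability
measure on $\Gamma$ if and only if $k(\emptyset)=1$ and
$R^\Lambda k\ge0$ for all bounded $\Lambda$. This measure is unique.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be a bounded Borel function on $\Gamma_{\Lambda'}$, and extend
$G=K^{-1}F$ by zero to $\Gamma_0$. Then
$(KG)(\gamma)=F(\gamma\cap\Lambda')$. By \eqref{KR},
\[
\pair{F(\,\cdot\cap\Lambda')}{R^\Lambda k}_\Lambda
=\pair{G}{k}_{\Lambda'}=\pair{F}{R^{\Lambda'}k}_{\Lambda'} .
\]
So the signed measures $R^\Lambda k\,d\lambda$ are consistent under
restriction of configurations, which proves (a). Their total mass is
$k(\emptyset)$, as the choice $F=1$ shows.

If $\mu$ has correlation function $k$, then
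$\int F(\gamma\cap\Lambda')\,\mu(d\gamma)=\pair{G}{k}_{\Lambda'}$. Hence
$R^{\Lambda'}k$ is the density of the law of $\gamma\cap\Lambda'$. This
gives necessity and uniqueness in (b). For sufficiency, view $\Gamma$ as
the product of the standard Borel spaces $\Gamma_Q$, where $Q$ runs over
a partition of $\R^d$ into unit cubes. Kolmogorov's theorem gives a
probability measure $\mu$ with marginals $R^\Lambda k\,d\lambda$. By
\eqref{KR} and monotone convergence, its correlation function is $k$.
\end{proof}

\subsection{The model}

Let $m\ge0$, and let $a^\pm$ be even, nonnegative, bounded and integrable
Borel functions on $\R^d$. Write $\langle a^\pm\rangle=\int a^\pm dx$ and
\begin{gather*}
E^\pm(x,\eta)=\sum_{z\in\eta}a^\pm(x-z),\qquad
E^\pm(\eta)=\sum_{x\in\eta}E^\pm(x,\eta\setminus x),\\
E(\eta)=m|\eta|+E^-(\eta).
\end{gather*}
The generator of the model in a region $\Lambda$ is
\begin{align}
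(L_\Lambda F)(\gamma)={}&\sum_{x\in\gamma}
\bigl[m+E^-(x,\gamma\setminus x)\bigr]
\bigl[F(\gamma\setminus x)-F(\gamma)\bigr]\notag\\
&+\int_\Lambda E^+(y,\gamma)\bigl[F(\gamma\cup y)-F(\gamma)\bigr]dy .
\label{gen}
\end{align}
The operator in \eqref{CP} is $L^\Delta=-E+P^+-P^-$, where $E$ acts by
multiplication and $P^\pm$ are the positive operators
\begin{align*}
(P^+k)(\eta)&=\sum_{x\in\eta}E^+(x,\eta\setminus x)k(\eta\setminus x)
+\sum_{x\in\eta}\int_{\R^d}a^+(x-y)k(\eta\setminus x\cup y)\,dy,\\
(P^-k)(\eta)&=\int_{\R^d}E^-(y,\eta)k(\eta\cup y)\,dy .
\end{align*}
Their action on exponentials is explicit:
\begin{equation}\label{Pe}
P^+e_\alpha=\bigl(e^\alpha E^+(\eta)+\langle a^+\rangle|\eta|\bigr)e_\alpha,
\qquad
P^-e_\alpha=\langle a^-\rangle e^{-\alpha}|\eta|\,e_\alpha .
\end{equation}
Since $E^\pm(\eta)\le|\eta|^2\sup a^\pm$, it follows that
\begin{equation}\label{bdd}
L^\Delta:\K_\alpha\to\K_\beta\quad\text{is bounded whenever }\beta<\alpha .
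\end{equation}
The next lemma is the computation by which $L^\Delta$ is derived from
\eqref{gen}.

\begin{lemma}\label{dual}
Let $\Lambda$ be bounded, and let $k\in\K_\alpha$ vanish outside
$\Gamma_\Lambda$. Then, for all $F\in\mathcal E_\Lambda$,
\[
\pair{F}{R^\Lambda L^\Delta k}_\Lambda
=\pair{L_\Lambda F}{R^\Lambda k}_\Lambda .
\]
\end{lemma}

\begin{proof}
Write $F=KG$. For $x\in\gamma$ and $y\in\Lambda\setminus\gamma$,
\[
F(\gamma\setminus x)-F(\gamma)=-\sum_{x\in\eta\subset\gamma}G(\eta),
\qquad
F(\gamma\cup y)-F(\gamma)=\sum_{\eta\subset\gamma}G(\eta\cup y).
\]
Insert this in \eqref{gen}. Split the sums defining $E^\pm$ according to
whether the competitor or parent $z$ belongs to $\eta$. If it does not,
take $\eta\cup z$ as the new summation variable. The result is
$L_\Lambda F=K\widehat G$, where
\begin{align*}
\widehat G(\eta)={}&-E(\eta)G(\eta)
-\sum_{z\in\eta}E^-(z,\eta\setminus z)G(\eta\setminus z)\\
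&+\int_\Lambda E^+(y,\eta)G(\eta\cup y)\,dy
+\sum_{z\in\eta}\int_\Lambda a^+(y-z)G(\eta\setminus z\cup y)\,dy .
\end{align*}
By \eqref{KR}, the claim is now
$\pair{G}{L^\Delta k}_\Lambda=\pair{\widehat G}{k}_\Lambda$. This follows
from \eqref{M2}: the four terms of $\widehat G$ produce, in order, $-Ek$,
$-P^-k$, and the two terms of $P^+k$. The integrals in $P^\pm k$ reduce
to $\Lambda$ because $k$ vanishes outside $\Gamma_\Lambda$.
\end{proof}

\section{The Evolution of Correlation Functions}\label{S3}

\subsection{Setting}

\begin{definition}
A \emph{classical solution} of \eqref{CP} in $\K_\alpha$ on $[0,S)$ is a
continuous map $t\mapsto k_t\in\K_\alpha$ that starts at $k_0$, is
continuously differentiable on $(0,S)$, and has derivative
$L^\Delta k_t$ there.
\end{definition}

For a Borel function $u_t(\eta)$ of $(t,\eta)$, put
\[
(V^\pm u)_t(\eta)=\int_0^te^{-(t-s)E(\eta)}(P^\pm u_s)(\eta)\,ds,
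\]
and let $V=V^+-V^-$ and $W=V^++V^-$. Thus $W$ is positive and
$|Vu|\le W|u|$. We identify $u$ and $u'$ if $u_t=u'_t$ almost everywhere
for each $t$. By Fubini's theorem, $V^\pm$ respect this identification.
With $f_t=e^{-tE}k_0$, the integral form of \eqref{CP} is $k=f+Vk$.

\subsection{The statement}

From now on we assume that, for some $\theta>0$,
\begin{equation}\label{dom}
a^+\le\theta a^-\quad\text{almost everywhere.}
\end{equation}
We fix $\alpha_*<\alpha^*$ with $\theta e^{\alpha^*}<1$, and set
\[
M=\langle a^+\rangle+\langle a^-\rangle e^{-\alpha_*},\qquad
T_*=(\alpha^*-\alpha_*)/M .
\]

\begin{theorem}\label{thm1}
For every $k_0\in\K_{\alpha^*}$, the problem \eqref{CP} has a unique
classical solution in $\K_{\alpha_*}$ on $[0,T_*)$. For each $t<T_*$, we
have $k_t\in\K_\alpha$ for some $\alpha>\alpha_*$.
\end{theorem}

\begin{remark}
In \cite{FKKK}, the solution is also required to lie in a particular
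domain of $L^\Delta$ in $\K_{\alpha_*}$, which contains every $\K_\alpha$
with $\alpha>\alpha_*$. Our solution meets this requirement, and our
uniqueness statement does not use it.
\end{remark}

The proof rests on an explicit supersolution. Fix $T\in(0,T_*)$, choose
$v$ with $M<v<(\alpha^*-\alpha_*)/T$, and put
\[
\alpha_t=\alpha^*-vt,\qquad w_t=e_{\alpha_t},\qquad
q=\max\{\theta e^{\alpha^*},M/v\}<1 .
\]
Then $\alpha_*<\alpha_t\le\alpha^*$ on $[0,T]$. Let $\X$ be the Banach
space of Borel functions on $[0,T]\times\Gamma_0$ with norm
$\|u\|_\X=\sup_{t\le T}\|u_t\|_{\alpha_t}$.

\begin{lemma}\label{key}
We have $Ww\le qw$. Consequently, $V$ and $W$ have norm at most $q$ on
$\X$, and any $h\in\X$ with $0\le h\le Wh$ is zero.
\end{lemma}

\begin{proof}
By \eqref{dom}, $E^+\le\theta E^-$. Hence \eqref{Pe} gives
\begin{equation}\label{Pplus}
P^+e_\alpha\le\bigl(\theta e^{\alpha^*}E^-(\eta)
+\langle a^+\rangle|\eta|\bigr)e_\alpha,\qquad\alpha\le\alpha^* .
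\end{equation}
Adding $P^-$ and using $\partial_sw_s=v|\eta|w_s$, we get
\[
(P^++P^-)w_s\le\bigl(\theta e^{\alpha^*}E+M|\eta|\bigr)w_s
\le q\,(E+\partial_s)w_s .
\]
Therefore
\[
(Ww)_t\le q\int_0^t\partial_s\bigl(e^{-(t-s)E}w_s\bigr)ds
=q\bigl(w_t-e^{-tE}w_0\bigr)\le qw_t .
\]
The norm bounds follow from $|u|\le\|u\|_\X\,w$. Finally,
$0\le h\le Wh$ implies $\|h\|_\X\le q\|h\|_\X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Existence.} For later use we work in an arbitrary Borel set
$\Lambda\subset\R^d$. Let $\chi_\Lambda$ be the indicator of
$\Gamma_\Lambda$. Clearly $\|f\|_\X\le\|k_0\|_{\alpha^*}$. By
Lemma~\ref{key}, the Neumann series gives $k^\Lambda\in\X$ with
\begin{equation}\label{fix}
k^\Lambda=\chi_\Lambda(f+Vk^\Lambda),\qquad
\|k^\Lambda\|_\X\le\|k_0\|_{\alpha^*}/(1-q).
\end{equation}
For fixed $\eta$, this is the variation of constants formula for a scalar
equation. Thus
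\begin{equation}\label{int}
k_t^\Lambda=\chi_\Lambda k_0+\int_0^t\chi_\Lambda L^\Delta k_s^\Lambda\,ds .
\end{equation}
The path $k^\Lambda$ is bounded in $\K_{\alpha_T}$. By \eqref{bdd} and
\eqref{int}, it is Lipschitz in $\K_\beta$ for
$\beta\in(\alpha_*,\alpha_T)$. By \eqref{bdd} again, the integrand in
\eqref{int} is continuous in $\K_{\alpha_*}$. Hence
$k^\Lambda\in C^1([0,T];\K_{\alpha_*})$, with derivative
$\chi_\Lambda L^\Delta k^\Lambda_t$. Taking $\Lambda=\R^d$ gives a
solution $k$ of \eqref{CP} on $[0,T]$, with
$k_t\in\K_{\alpha_t}$.

\emph{Uniqueness.} Let $u$ be the difference of two classical solutions
in $\K_{\alpha_*}$ on a common interval. Being norm-continuous, $u$ has a
jointly Borel version. On each $\Gamma^{(n)}$ the function $E$ is
bounded, so variation of constants in $L^\infty(\Gamma^{(n)})$ gives
$u=Vu$. Apply Lemma~\ref{key} to the pair $(\alpha_*,\alpha_*-1)$ in
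place of $(\alpha^*,\alpha_*)$. Since $u$ is locally bounded in
$\K_{\alpha_*}$, it belongs to the corresponding space $\X$. Hence $u=0$
up to a time $\tau>0$ that depends only on $\alpha_*$ and the kernels.
Repeating the argument from $\tau,2\tau,\dots$ gives $u\equiv0$.

In particular, the solutions obtained for different $T<T_*$ agree, and
together they define the solution on $[0,T_*)$.
\end{proof}

\section{The Evolution of States}\label{S4}

\subsection{The evolution of local densities}

We keep $T<T_*$ fixed, and let $k^\Lambda$ be as in \eqref{fix}.

\begin{lemma}\label{pos}
Let $k_0\in\K_{\alpha^*}$ be a correlation function, and let $\Lambda$ be
bounded. Then $R_t:=R^\Lambda k_t^\Lambda\ge0$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
The path $R_t$ is continuously differentiable in
$L^1(\Gamma_\Lambda,\lambda)$, with derivative
$R^\Lambda L^\Delta k_t^\Lambda$. Therefore
\[
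N(t)=\int_{\Gamma_\Lambda}\max\{-R_t,0\}\,d\lambda
\]
is Lipschitz. Also $N(0)=0$, since $R_0=R^\Lambda k_0\ge0$ by
Lemma~\ref{dens}.

Fix $t\in(0,T)$ at which $N$ is differentiable, and let $F$ be the
indicator of $\{R_t<0\}$. The function
$s\mapsto N(s)+\pair{F}{R_s}_\Lambda$ is nonnegative and vanishes at
$s=t$, so its derivative vanishes there. By Lemma~\ref{dual},
\[
N'(t)=-\pair{L_\Lambda F}{R_t}_\Lambda .
\]
Where $R_t<0$, the function $F$ takes its maximal value, so
$L_\Lambda F\le0$ by \eqref{gen}. Where $R_t\ge0$, it takes its minimal
value, so $L_\Lambda F\ge0$. Thus $R_t\,L_\Lambda F\ge0$, and
$N'(t)\le0$. It follows that $N\equiv0$.
\end{proof}

\subsection{The main statement}

Let $\mathcal M_\alpha(\Gamma)$ be the set of probability measures on
$\Gamma$ that have a correlation function in $\K_\alpha$.

\begin{theorem}\label{thm2}
Let $\mu_0\in\mathcal M_{\alpha^*}(\Gamma)$ have correlation function
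$k_0$, and let $k_t$ be the solution from Theorem~\ref{thm1}. Then, for
every $t\in[0,T_*)$, $k_t$ is the correlation function of a unique
$\mu_t\in\mathcal M_{\alpha_*}(\Gamma)$.
\end{theorem}

\begin{proof}
Take $T\in(t,T_*)$, and let $\Lambda_n$ be the ball of radius $n$ about
the origin. By \eqref{fix},
\[
|k-k^{\Lambda_n}|\le(1-\chi_{\Lambda_n})|k|+W|k-k^{\Lambda_n}| ,
\]
and $|k-k^{\Lambda_n}|\le Cw$ with $C$ independent of $n$. Put
$h=\limsup_n|k-k^{\Lambda_n}|$, so that $h\in\X$. We have
$\chi_{\Lambda_n}\to1$ pointwise and $Ww<\infty$. The reverse Fatou lemma
therefore gives $h\le Wh$, and $h=0$ by Lemma~\ref{key}. Thus
$k_t^{\Lambda_n}\to k_t$ almost everywhere, with the majorant
$\mathrm{const}\cdot w_t$.

Let $\Lambda$ be bounded. By Lemmas~\ref{pos} and~\ref{dens}(a),
$R^\Lambda k_t^{\Lambda_n}\ge0$ as soon as $\Lambda\subset\Lambda_n$.
Dominated convergence gives $R^\Lambda k_t\ge0$. Moreover
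$k_t(\emptyset)=1$, because $(L^\Delta k_s)(\emptyset)=0$ for all $s$.
Lemma~\ref{dens}(b) completes the proof.
\end{proof}

\section{Concluding Remarks}\label{S5}

The main results of \cite{FKKK} are now proved. Once $k_t\ge0$ is known,
the term $-P^-k_t$ can be dropped from upper bounds, and the solution can
be continued. This idea, and the global existence that it yields, are due
to Kondratiev and Kozitsky \cite{KK}. Lemma~\ref{key} makes the argument
short.

\begin{corollary}\label{glob}
Let $\kappa=\max\{\langle a^+\rangle-m,0\}$. The evolution in
Theorem~\ref{thm2} extends to all $t\ge0$, with
$\mu_t\in\mathcal M_{\alpha^*-\kappa t}(\Gamma)$ and
\begin{equation}\label{gb}
\|k_t\|_{\alpha^*-\kappa t}\le\|k_0\|_{\alpha^*}.
\end{equation}
In particular, if $m\ge\langle a^+\rangle$, then
$\mu_t\in\mathcal M_{\alpha^*}(\Gamma)\subset\mathcal M_{\alpha_*}(\Gamma)$
for all $t\ge0$.
\end{corollary}

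\begin{proof}
Put $z_t=\|k_0\|_{\alpha^*}e_{\alpha^*-\kappa t}$. By \eqref{Pplus},
$P^+z_s\le(E+\partial_s)z_s$. Integrating as in Lemma~\ref{key} gives
$f+V^+z\le z$. On $[0,T]$ we also have $k\le f+V^+k$, since $k\ge0$.
Hence $k-z\le V^+(k-z)$. The function $h=\max\{k-z,0\}\in\X$ thus
satisfies $0\le h\le Wh$, and so it vanishes. This proves \eqref{gb} on
$[0,T_*)$.

At any time $t_0$ already reached, we may restart with the pair
$(\alpha^*-\kappa t_0,\ \alpha^*-\kappa t_0-1)$. This preserves
\eqref{gb} and gives the life span
$(\langle a^+\rangle+\langle a^-\rangle e^{1-\alpha^*+\kappa t_0})^{-1}$,
which is bounded away from zero for bounded $t_0$. The pieces agree by
uniqueness, so they cover $[0,\infty)$. As after \eqref{int}, the
resulting path is a classical solution on $[0,S)$ in every $\K_\alpha$
with $\alpha<\alpha^*-\kappa S$.
\end{proof}

Assumption \eqref{dom} entered only through \eqref{Pplus}. Suppose
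instead, as in \cite{KK}, that
$E^+(\eta)\le\theta E^-(\eta)+b|\eta|$ for some $b\ge0$. Then
\eqref{Pplus} holds with $\langle a^+\rangle+be^{\alpha^*}$ in place of
$\langle a^+\rangle$. With this replacement, also made in $M$ and
$\kappa$, all the proofs remain valid. Every sub-Poissonian $k_0$ lies in
some $\K_{\alpha^*}$ with $\theta e^{\alpha^*}<1$, so we obtain the
global existence theorem \cite[Theorem~3.3]{KK} as well. The evolution of
quasi-observables and the dual evolutions studied in \cite{FKKK} were not
needed, and we have not reproved the statements about them.

\end{document}
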